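\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CI}{\mathcal{C}}
\newcommand{\g}{\bar{g}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ng}{\nabla^{\bar g}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Time dependent coefficients without Gaussian beams]{Recovery of time dependent coefficients for hyperbolic equations without Gaussian beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

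\begin{abstract}
We give a short proof of a theorem of Feizmohammadi, Ilmavirta, Kian and Oksanen: on a Riemannian manifold with injective geodesic ray transform, the Dirichlet to Neumann map of the wave equation determines time-dependent magnetic and electric potentials up to gauge. In place of Gaussian beams we use exact real solutions of the free wave equation, which are shown to stay near a light ray by one energy identity and Gronwall's inequality. No phase function is constructed, and the metric only needs to be $\CI^2$ rather than $\CI^6$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $M$ be a smooth compact connected manifold of dimension $n\geq2$ with smooth boundary, and let $g$ be a Riemannian metric on $M$ with outward unit normal $\nu$. For $T>0$ put
\[
\M=[0,T]\times M,\qquad \Sigma=(0,T)\times\pd M,\qquad \g=-dt^2+g .
\]
We write $\nabla$ and $d$ for the gradient and the differential on $M$, and $\ng$ and $\bar d$ for those on $\M$. Thus $\ng u=-(\pd_tu)\pd_t+\nabla u$ and $\Delta_{\g}=-\pd_t^2+\Delta_g$. To complex-valued coefficients
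\begin{equation}\label{reg}
\A\in\CI^1(\M;T^*\M),\qquad q\in\CI(\M)
\end{equation}
we associate the operator $L=-\Delta_{\g}+\A\ng+q$ and the problem
\begin{equation}\label{ibvp}
Lu=0\ \text{ in }\M,\qquad u|_\Sigma=h,\qquad u|_{t=0}=\pd_tu|_{t=0}=0 .
\end{equation}
The Dirichlet to Neumann (DN) map is
\[
\Lambda_{\A,q}h=\big(\pd_\nu u-\tfrac12(\A\nu)u\big)\big|_\Sigma ,
\]
see Section~\ref{prelim} for the precise definition. The question is whether it determines $\A$ and $q$.

\subsection{Natural obstructions}
Suppose that $\psi\in\CI^2(\M)$ vanishes on $\Sigma$ and that
\begin{equation}\label{gauge}
\A_1=\A_2+2\bar d\psi,\qquad
q_1=q_2+\Delta_{\g}\psi-\A_2\ng\psi-\langle\ng\psi,\ng\psi\rangle_{\g}.
\end{equation}
The corresponding operators satisfy $L_1e^\psi=e^\psi L_2$ and have the same DN map, so uniqueness can only hold modulo \eqref{gauge}. Moreover, waves travel at finite speed, so the data do not see points $(t,x)$ with $\min(t,T-t)<\dist(x,\pd M)$. Some restriction on where the coefficients differ is therefore needed.

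\subsection{Main result}
A \emph{maximal geodesic} is a unit speed geodesic $\gamma:[0,\ell]\to M$ that meets $\pd M$ transversally at both ends and lies in the interior of $M$ in between. (The exit time in \cite{FIKO} can also be read as allowing tangential contact with $\pd M$ at intermediate times. The theorem holds under that reading too, see Section~\ref{remarks}.) For a continuous function $f$ and a continuous one-form $\alpha$ on $M$, let
\[
\mathcal I_\gamma(f,\alpha)=\int_0^\ell\big[f(\gamma(s))+\alpha(\gamma(s))\dot\gamma(s)\big]\,ds .
\]

\begin{hypothesis}\label{hyp}
If $\mathcal I_\gamma(f,\alpha)=0$ for every maximal geodesic $\gamma$, then $f=0$ and the solenoidal part of $\alpha$ vanishes, that is, $\alpha=dp$ for some $p\in H^1_0(M)$.
\end{hypothesis}

Since $dp$ is continuous, such a function $p$ belongs to $\CI^1(M)$ and vanishes on $\pd M$. Let $D_g(x)$ be the supremum of the lengths of the maximal geodesics through $x$, taken to be zero if there are none, and set
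\[
\E=\{(t,x)\in\M\,|\,D_g(x)<t<T-D_g(x)\}.
\]

\begin{thm}\label{main}
Let $g$ be of class $\CI^2$ and satisfy Hypothesis~\ref{hyp}. Let $(\A_1,q_1)$ and $(\A_2,q_2)$ satisfy \eqref{reg}. Suppose that $\A_1-\A_2$ and $q_1-q_2$ are supported in $\E$, and that $\A_1=\A_2$ on $\Sigma$. If $\Lambda_{\A_1,q_1}=\Lambda_{\A_2,q_2}$, then \eqref{gauge} holds for some $\psi\in\CI^2(\M)$ vanishing on $\Sigma$.
\end{thm}

For $g\in\CI^6$ this is \cite[Theorem 1.3]{FIKO}. The extension to $\CI^2$ metrics was anticipated, but not proved, in \cite[Section 5.1]{FIKO}.

The proof passes through integrals over light rays. A \emph{light ray} is a curve $\beta(t)=(t,\gamma(t))$, $t\in[t_-,t_+]$, in $\R\times M$, where $\gamma$ is a maximal geodesic with its parameter translated. Functions and forms supported in $\E$ are extended by zero to $\R\times M$. The following is a version of \cite[Proposition 1.4]{FIKO}, and we prove it in Section~\ref{inversion}.

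\begin{prop}\label{light}
Assume Hypothesis~\ref{hyp}. Let $\A$ and $q$ satisfy \eqref{reg} and be supported in $\E$.
\begin{itemize}
\item[(i)] If $\int_\beta q\,dt=0$ for all light rays $\beta$, then $q=0$.
\item[(ii)] If $\int_\beta\A=0$ for all light rays $\beta$, and $\A=0$ on $\Sigma$, then $\A=\bar d\psi$ for some $\psi\in\CI^2(\M)$ that vanishes on $\Sigma$ and is supported in $\E$.
\end{itemize}
\end{prop}

\subsection{Previous literature}
Time-independent coefficients can be recovered in great generality by the Boundary Control method \cite{Bel,KKL}. The unique continuation theorem behind that method needs analyticity in time, and so the time-dependent problem is usually reduced to a light ray transform. This was done by Stefanov \cite{St} for the Minkowski metric, and with geometric optics on simple manifolds in \cite{KiOk,FK}. Real phase functions break down at conjugate points. To pass them, Stefanov and Yang \cite{SY} use Fourier integral operators, while \cite{FIKO} uses Gaussian beams \cite{Ra}. A reduction for general smooth operators of real principal type is given in \cite{OSSU}.

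The closest work is \cite{FIKO}, and Section~\ref{reduction} follows its scheme. The difference lies in the special solutions, which take up most of that paper. There they require Fermi coordinates, a complex phase solving a matrix Riccati equation, a determinant identity for the amplitude, and oscillatory integral estimates with mollification for the remainder. We use none of these. Instead we measure the energy of a free wave with a vector field that is null on the ray and timelike elsewhere. This energy controls the spread of the wave in both position and direction, and it satisfies Gronwall's inequality whether or not there are conjugate points. The potentials are then accounted for by a factor depending only on $t$. Beyond calculus, the proof uses only the basic energy theory of the wave equation and the theorems of Rellich and Weierstrass.

The ideas behind this estimate have a long history. Geodesic motion is deduced from conservation and positivity of the stress-energy tensor by Geroch and Jang \cite{GJ}, and for wave packets by Geroch and Weatherall \cite{GW}. Applying Gronwall's inequality to an energy weighted by the distance to a limiting object is the modulated energy method, see Brenier \cite{Br} and, for wave equations, Jerrard \cite{Je}. Propagation along rays for rough metrics is known by phase space methods \cite{Sm,BDL}. We have not found the estimate of Section~\ref{packets} used for this inverse problem.

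The light ray transform is inverted in \cite{FIKO,FIO} by expanding its Fourier transform in time at the origin. The Taylor coefficients are time moments, which are used directly in \cite{BMO}. Section~\ref{inversion} is a shortened form of that argument: by fixing the gauge first, we avoid constructing and summing a sequence of potentials.

\subsection{Outline of the paper}
Section~\ref{prelim} recalls the direct problem and derives the usual integral identity. Section~\ref{packets} constructs solutions that concentrate on a light ray. In Section~\ref{reduction} we deduce Theorem~\ref{main} from Proposition~\ref{light}, which is proved in Section~\ref{inversion}.

\section{Preliminaries}\label{prelim}

\subsection{Direct problem}
Integrals are taken with respect to the natural volume measures, and pairings are complex bilinear. The transpose $L^t=-\Delta_{\g}-\A\ng+(q-\dv_{\g}\A)$ has the same form as $L$, with $-\A$ in place of $\A$.

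For $F\in L^2(\M)$, the equation $Lu=F$ with zero data on $\Sigma$ and zero Cauchy data at $t=0$ has a unique solution $u=GF$ in $\CI([0,T];H^1_0(M))\cap\CI^1([0,T];L^2(M))$, and
\begin{equation}\label{energy}
\|u(t)\|_{H^1(M)}+\|\pd_tu(t)\|_{L^2(M)}\leq C\|F\|_{L^2((0,t)\times M)} .
\end{equation}
This is the standard energy estimate \cite[Chapter 3, Section 8]{LM}, bounded lower order terms being absorbed by Gronwall's inequality. Let $G^t$ be the analogous solution operator for $L^t$, with zero Cauchy data at $t=T$. Integration by parts gives $\int_\M(GF)\phi=\int_\M F\,G^t\phi$.

\begin{lem}\label{compact}
Let $F_\eps\to0$ weakly in $L^2(\M)$. Let $f_\eps\in H^1(\M)$ vanish near $t=0$ and $t=T$, and let $f_\eps\to0$ in $L^2(\M)$. Then $G(F_\eps+\pd_tf_\eps)\to0$ in $L^2(\M)$. The same holds for $G^t$.
\end{lem}

\begin{proof}
By \eqref{energy} and Rellich's theorem, $G$ is compact on $L^2(\M)$, so $GF_\eps\to0$. For $\phi\in L^2(\M)$,
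\[
\Big|\int_\M(G\pd_tf_\eps)\phi\Big|=\Big|\int_\M f_\eps\,\pd_tG^t\phi\Big|\leq C\|f_\eps\|_{L^2}\|\phi\|_{L^2}.\qedhere
\]
\end{proof}

Let $U\in H^2(\M)$ vanish near $t=0$ and $t=T$. Then $U-GLU$ solves \eqref{ibvp} with $h=U|_\Sigma$, and we call it a \emph{forward solution} for $L$. Likewise, $U-G^tL^tU$ is called a \emph{backward solution} for $L^t$.

\subsection{An integral identity}
For $u,v\in H^1(\M)$ put
\[
\Q(u,v)=\int_\M\langle\ng u,\ng v\rangle_{\g}+(\A\ng u+qu)v .
\]
If $u$ is a forward solution with Dirichlet data $h$, the DN map is given by Green's formula
\begin{equation}\label{dn}
\langle\Lambda_{\A,q}h,v\rangle=\Q(u,v)-\frac12\int_\Sigma(\A\nu)hv,\qquad v\in H^1(\M),\quad v|_{t=T}=0 .
\end{equation}
We take \eqref{dn} as the definition. For $g\in\CI^6$ it is a restriction of the map $H^1_0(\Sigma)\to L^2(\Sigma)$ of \cite{FIKO}, so equality of the DN maps there implies equality here.

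Under \eqref{gauge}, expanding the products gives
\[
\Q_1(e^\psi u,e^{-\psi}v)-\Q_2(u,v)=\int_\M\dv_{\g}(uv\ng\psi)=\int_\Sigma(\pd_\nu\psi)uv
\]
whenever $u|_{t=0}=v|_{t=T}=0$. As $\A_1\nu=\A_2\nu+2\pd_\nu\psi$, the map \eqref{dn} is gauge invariant.

\begin{lem}\label{identity}
Suppose that $\Lambda_{\A_1,q_1}=\Lambda_{\A_2,q_2}$ and that $\A_1=\A_2$ on $\Sigma$. If $u_1$ is a forward solution for $L_1$ and $u_2$ is a backward solution for $L_2^t$, then
\[
\int_\M\big[(\A_1-\A_2)\ng u_1+(q_1-q_2)u_1\big]u_2=0 .
\]
\end{lem}

\begin{proof}
Let $\tilde u$ be the forward solution for $L_2$ with the same Dirichlet data as $u_1$. By \eqref{dn}, $\Q_1(u_1,u_2)=\Q_2(\tilde u,u_2)$. Since $\tilde u-u_1$ vanishes on $\Sigma$ and at $t=0$, the weak form of $L_2^tu_2=0$ gives $\Q_2(\tilde u-u_1,u_2)=0$. Hence $(\Q_1-\Q_2)(u_1,u_2)=0$.
\end{proof}

\section{Concentrating solutions}\label{packets}

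Extend $g$ to a $\CI^2$ metric on the double $N$ of $M$, and embed the closed manifold $N$ smoothly in a Euclidean space. Fix a light ray $\beta(t)=(t,\gamma(t))$ with $[t_-,t_+]\subset(0,T)$, and continue $\gamma$ as a geodesic $\R\to N$. Let $r(t,x)$ be the Euclidean distance from $x\in N$ to $\gamma(t)$. It is comparable to the Riemannian distance. Estimates in this section are uniform on $[0,T]\times N$, and we write $\dot w=\pd_tw$.

\subsection{Construction of the multiplier}

\begin{lem}\label{field}
There is a time-dependent vector field $V$ on $N$, of class $\CI^1$ in $(t,x)$, such that $V(t,\gamma(t))=\dot\gamma(t)$ and, with $\mu=1-|V|_g^2$,
\begin{equation}\label{V}
C^{-1}r^2\leq\mu\leq Cr^2,\qquad |\pd_tV|+|\nabla V|\leq Cr,\qquad |(\pd_t+V)\mu|\leq Cr^2 .
\end{equation}
\end{lem}

\begin{proof}
In local coordinates near a point of $\beta$, set
\[
Y^k(t,x)=\dot\gamma^k(t)-\sum_{i,j}\Gamma^k_{ij}(\gamma(t))\,\dot\gamma^i(t)\,(x^j-\gamma^j(t)).
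\]
At $x=\gamma(t)$ we have $Y=\dot\gamma$ and $\nabla Y=0$, and the geodesic equation gives $\pd_tY=0$. These three conditions survive gluing by a partition of unity, with $Y=0$ used away from $\beta$. So they hold for a field $Y$ on $[0,T]\times N$. Since $\pd_tY$ and $\nabla Y$ are Lipschitz in $x$, they are $O(r)$.

The function $\lambda=|Y|_g^2+r^2$ is positive and equals $1$ on $\beta$, and its first derivatives are $O(r)$. Put $V=\lambda^{-1/2}Y$. Then $\mu=r^2/\lambda$, and the first two bounds in \eqref{V} follow. The third follows from
\[
(\pd_t+V)r^2=2(x-\gamma(t))\cdot(V-\dot\gamma(t))=O(r^2),
\]
where the dot product is that of the ambient space.
\end{proof}

\subsection{The modulated energy}
The operator $\Delta_g$ is self-adjoint with domain $H^2(N)$. Hence Cauchy data in $H^2(N)\times H^1(N)$ give a solution of $\pd_t^2w=\Delta_gw$ in $\bigcap_{k=0}^2\CI^k(\R;H^{2-k}(N))$, and its energy $E=\frac12\int_N(\dot w^2+|\nabla w|^2)$ is constant. For a real solution of this class, define
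\[
e(t)=\frac12\int_N\big(|\nabla w+\dot wV|^2+\mu\dot w^2\big)=E+\int_N\dot w\,\langle V,\nabla w\rangle .
\]

\begin{lem}\label{gronwall}
We have $e(t)\leq Ce(0)$ for $t\in[0,T]$, with $C$ independent of $w$.
\end{lem}

\begin{proof}
Differentiate the second expression for $e$, use the equation, and integrate by parts:
\[
e'(t)=\int_N\Big(\Delta_gw\,\langle V,\nabla w\rangle+\tfrac12V(\dot w^2)+\dot w\langle\pd_tV,\nabla w\rangle\Big)=\int_NP(\dot w,\nabla w),
\]
where
\[
P(\tau,\xi)=\tau\langle\pd_tV,\xi\rangle-\langle\nabla_\xi V,\xi\rangle+\tfrac12(\dv V)(|\xi|^2-\tau^2).
\]
Since $(\pd_t+V)\mu=-2\langle\pd_tV+\nabla_VV,V\rangle$, the bounds \eqref{V} give
\[
P(\tau,-\tau V)=\tfrac12\tau^2\big[(\pd_t+V)\mu-\mu\dv V\big]=O(r^2\tau^2).
\]
All coefficients of the quadratic form $P$ are $O(r)$. Writing $\xi=-\tau V+Z$, we obtain
\[
|P(\tau,\xi)|\leq C\big(r^2\tau^2+r|\tau||Z|+r|Z|^2\big)\leq C\big(|Z|^2+\mu\tau^2\big).
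\]
Thus $e'\leq Ce$, and Gronwall's inequality applies.
\end{proof}

\subsection{Construction of the free waves}
The curve $\gamma$ crosses $\pd M$ transversally at the times $t_\pm$. So there is an open interval $J$, with $[t_-,t_+]\subset J$ and $\bar J\subset(0,T)$, such that $\gamma(t)\notin M$ for $t\in J\setminus[t_-,t_+]$. Let $X=\pd_t+V$, and note that $X=\dot\beta$ along $\beta$.

\begin{prop}\label{free}
There are real solutions $w=w_\eps$ of $\pd_t^2w=\Delta_gw$, with $w,\dot w\in H^2(\M)$, which have the following properties as $\eps\to0$.
\begin{itemize}
\item[(a)] $w\to0$ weakly in $H^1(\M)$ and strongly in $L^2(\M)$.
\item[(b)] $\ng w+\dot wX\to0$ in $L^2(\M)$.
\item[(c)] For every $f\in\CI(\M)$ supported in $J\times M$,
\[
\int_\M f\dot w^2\to\int_{t_-}^{t_+}f(\beta(t))\,dt .
\]
\end{itemize}
\end{prop}

\begin{proof}
Choose coordinates $(x^1,x')$ on $N$, centered at $\gamma(0)$, with $\nabla x^1=\dot\gamma(0)$ at the center. Fix a real nonzero $\chi\in\CI_c^\infty(\R^n)$. Let $w$ solve the wave equation on $\R\times N$ with
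\[
w|_{t=0}=\phi:=c_\eps\,\chi(x^1/\eps^2,x'/\eps),\qquad \dot w|_{t=0}=-\pd_1\phi,
\]
where $c_\eps>0$ is chosen so that $E=1$. The data of $\dot w$ are $(-\pd_1\phi,\Delta_g\phi)\in H^2\times H^1$, so both $w$ and $\dot w$ have the required regularity.

We have $\|\pd_1\phi\|_{L^2}\leq\sqrt2$. By scaling, $\phi$ and $\pd_j\phi$ for $j\geq2$ are then $O(\eps)$ in $L^2$. At $t=0$,
\[
\nabla w+\dot wV=(\pd_1\phi)(\nabla x^1-V)+\sum_{j\geq2}(\pd_j\phi)\nabla x^j,
\]
and $r+|\nabla x^1-V|\leq C\eps$ on $\supp\phi$. Hence $e(0)\leq C\eps^2$, and Lemma~\ref{gronwall} gives
\begin{equation}\label{conc}
\|\nabla w+\dot wV\|_{L^2(N)}+\|r\dot w\|_{L^2(N)}\leq C\eps,\qquad t\in[0,T].
\end{equation}
This proves (b), because $\ng w+\dot wX=\nabla w+\dot wV$.

Since $\dot w$ is bounded in $L^2(\M)$, $r\dot w\to0$, and $r>0$ almost everywhere, $\dot w$ tends weakly to zero in $L^2(\M)$. So does $w=\phi+\int_0^t\dot w$. As $w$ is bounded in $H^1(\M)$, statement (a) follows from Rellich's theorem.

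Finally, \eqref{conc} and $|V|^2=1-\mu$ show that $\int_N|\nabla w|^2=\int_N\dot w^2+O(\eps)$. As $E=1$, we get for each $t$
\[
\int_N\dot w^2\to1,\qquad \int_Nr^2\dot w^2\to0 .
\]
Therefore $\int_N\tilde f\dot w^2\to\tilde f(\gamma(t))$ for every bounded measurable $\tilde f$ that is continuous at $\gamma(t)$. For $t\in J\setminus\{t_\pm\}$ we have $\gamma(t)\notin\pd M$, so this applies to the zero extension of $f(t,\cdot)$. Dominated convergence in $t$ gives (c).
\end{proof}

\subsection{Construction of the amplitude and the remainder terms}
Let $\A,q$ satisfy \eqref{reg}. An \emph{amplitude} for $L$ is a function $a\in\CI^2_c(J)$ of $t$ alone such that
\begin{equation}\label{amp}
a(t)=\exp\Big(\frac12\int_{t_-}^t\A\dot\beta\,ds\Big),\qquad t\in[t_-,t_+].
\end{equation}
Amplitudes exist because the right-hand side is $\CI^2$. An amplitude for $L^t$ is defined with $-\A$ in place of $\A$.

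\begin{prop}\label{solutions}
Let $a$ be an amplitude for $L$. There are forward solutions $u=u_\eps$ and $v=v_\eps$ for $L$ with
\[
\|u-aw\|_{H^1(\M)}\to0,\qquad \|v-a\dot w\|_{L^2(\M)}\to0 .
\]
The same holds for backward solutions for $L^t$, if $a$ is an amplitude for $L^t$.
\end{prop}

\begin{proof}
We treat $L$, the other case being identical. The one-form $B=a\A-2a'\,dt$ is $\CI^1$ and supported in $J\times M$, and $B\dot\beta=0$ on $[t_-,t_+]$ by \eqref{amp}. Proposition~\ref{free}(b), followed by (c) with $f=|BX|^2$, gives
\[
B\ng w\to0\quad\text{in }L^2(\M).
\]
Both $w$ and $\dot w$ solve the free wave equation, so
\begin{align*}
L(aw)&=B\ng w+(La)w,\\
L(a\dot w)&=B\ng\dot w+(La)\dot w=\pd_t(B\ng w)+\big[(La)\dot w-(\pd_tB)\ng w\big].
\end{align*}
The coefficients $La$ and $\pd_tB$ are bounded. By Proposition~\ref{free}(a), the first line tends to zero in $L^2(\M)$, and the bracket tends weakly to zero in $L^2(\M)$. Put $u=aw-GL(aw)$ and $v=a\dot w-GL(a\dot w)$. The claims follow from \eqref{energy} and Lemma~\ref{compact}, respectively.
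\end{proof}

\section{Reduction to the light ray transform}\label{reduction}

We now prove Theorem~\ref{main}, assuming Proposition~\ref{light}. If a light ray meets $\E$ at time $t$, then $\ell<t<T-\ell$ with $\ell=t_+-t_-$, and so $[t_-,t_+]\subset(0,T)$. Thus Section~\ref{packets} applies to every light ray that meets $\E$. On all other light rays, the integrals considered below vanish trivially.

\subsection{Recovery of the light ray transform of $\A$}\label{recA}
Let $\A=\A_1-\A_2$, and let $\beta$ meet $\E$. Choose amplitudes $a_1$ for $L_1$ and $a_2$ for $L_2^t$, so that $2(a_1a_2)'=a_1a_2\,\A\dot\beta$ on $[t_-,t_+]$. By Proposition~\ref{solutions}, we can apply Lemma~\ref{identity} with
\[
u_1=a_1w+o(1)\ \text{ in }H^1(\M),\qquad u_2=a_2\dot w+o(1)\ \text{ in }L^2(\M).
\]
By Proposition~\ref{free}(a) and (b), $u_2$ is bounded in $L^2(\M)$, while $u_1\to0$ and $\A\ng u_1+a_1(\A X)\dot w\to0$ in $L^2(\M)$. Using (c), we obtain
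\[
0=\lim_{\eps\to0}\int_\M a_1a_2(\A X)\dot w^2=\int_{t_-}^{t_+}a_1a_2\,\A\dot\beta\,dt=2\exp\Big(\frac12\int_\beta\A\Big)-2 .
\]
Hence $\int_\beta\A\in4\pi i\mathbb Z$ for all light rays. When $\beta$ is translated in time, this integral varies continuously and eventually vanishes, so it is always zero. Proposition~\ref{light}(ii) gives $\A_1-\A_2=2\bar d\psi$, where $\psi\in\CI^2(\M)$ vanishes on $\Sigma$ and is supported in $\E$.

\subsection{Recovery of the light ray transform of $q$}\label{recq}
Let $\tilde q_2$ be the right-hand side of the second equation in \eqref{gauge}, and let $q=q_1-\tilde q_2$. Then $q$ is continuous and supported in $\E$. By gauge invariance, $\Lambda_{\A_1,\tilde q_2}=\Lambda_{\A_2,q_2}=\Lambda_{\A_1,q_1}$.

Replace $(\A_2,q_2)$ by $(\A_1,\tilde q_2)$, and let $\beta$ meet $\E$. The amplitudes now satisfy $a_1a_2=1$ on $[t_-,t_+]$. Apply Lemma~\ref{identity} with $u_j=a_j\dot w+o(1)$ in $L^2(\M)$, $j=1,2$. Proposition~\ref{free}(c) yields
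\[
0=\lim_{\eps\to0}\int_\M a_1a_2\,q\,\dot w^2=\int_\beta q\,dt .
\]
By Proposition~\ref{light}(i), $q=0$. This is the second equation in \eqref{gauge}, and Theorem~\ref{main} is proved. \qed

\section{Inversion of the light ray transforms}\label{inversion}

Let $F(t,x,v)=f(t,x)+\omega(t,x)v$ for $v\in T_xM$, where $f$ and $\omega$ are continuous and compactly supported in $t$. Write $m_kF=\int_\R t^kF\,dt$. By the Weierstrass theorem, $F=0$ if all these moments vanish. Suppose that
\[
\int_0^\ell F(\sigma+s,\gamma(s),\dot\gamma(s))\,ds=0
\]
for all $\sigma\in\R$ and all maximal geodesics $\gamma:[0,\ell]\to M$. Multiply by $\sigma^k$, integrate in $\sigma$, and substitute $t=\sigma+s$. This gives
\begin{equation}\label{moments}
\sum_{j=0}^k\binom kj\int_0^\ell(-s)^{k-j}(m_jF)(\gamma(s),\dot\gamma(s))\,ds=0,\qquad k\geq0 .
\end{equation}

\begin{proof}[Proof of statement (i) in Proposition~\ref{light}]
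If $m_jq=0$ for all $j<k$, then \eqref{moments} reads $\mathcal I_\gamma(m_kq,0)=0$, and Hypothesis~\ref{hyp} gives $m_kq=0$. By induction, all moments of $q$ vanish.
\end{proof}

\begin{proof}[Proof of statement (ii) in Proposition~\ref{light}]
Write $\A=b\,dt+\omega$. The case $k=0$ of \eqref{moments} and Hypothesis~\ref{hyp} give $m_0b=0$. Hence
\[
\psi(t,x):=\int_{-\infty}^tb(s,x)\,ds=-\int_t^\infty b(s,x)\,ds .
\]
This $\CI^1$ function vanishes on $\R\times\pd M$, because $b$ does. It is supported in the union of the segments $[t_1,t_2]\times\{x\}$ with both ends in $\supp b$. That union is compact, and it lies in $\E$ because $\E$ meets each line $\R\times\{x\}$ in an interval.

The form $\eta=\A-\bar d\psi$ is continuous and compactly supported, has no $dt$ component, and integrates to zero over all light rays. Suppose that $m_j\eta=0$ for all $j<k$. By \eqref{moments} and Hypothesis~\ref{hyp}, $m_k\eta=dp$ with $p\in\CI^1(M)$ and $p|_{\pd M}=0$. Now use \eqref{moments} with $k+1$ in place of $k$, and integrate by parts:
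\[
0=\int_0^\ell\Big[(m_{k+1}\eta)\dot\gamma-(k+1)\,s\,\frac{d}{ds}p(\gamma(s))\Big]ds=\mathcal I_\gamma\big((k+1)p,\,m_{k+1}\eta\big).
\]
Hypothesis~\ref{hyp} forces $p=0$, so $m_k\eta=0$. By induction $\eta=0$. Finally, $\bar d\psi=\A\in\CI^1$ shows that $\psi\in\CI^2(\M)$.
\end{proof}

\subsection{Remarks}\label{remarks}
Suppose that maximal geodesics are allowed to touch $\pd M$ tangentially between their ends, with Hypothesis~\ref{hyp} and $\E$ modified accordingly. We show that Theorem~\ref{main} remains true.

The only step affected is Proposition~\ref{free}(c), where the zero extension of $f(t,\cdot)$ must be continuous at $\gamma(t)$. At a time of contact this holds provided that $f(\beta(t))=0$. We applied (c) to three functions. The first, $|BX|^2$, vanishes along $\beta$. The second, $a_1a_2\,\A X$ in Section~\ref{recA}, vanishes on $\Sigma$ by assumption. The third, $a_1a_2q$ in Section~\ref{recq}, vanishes on $\Sigma$ by the following lemma. Its proof uses a forward and a backward wave that meet only near the boundary, in the spirit of the boundary determination in \cite{OSSU}.

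\begin{lem}
If $\Lambda_{\A,q_1}=\Lambda_{\A,q_2}$, then $q_1=q_2$ on $\Sigma$.
\end{lem}

\begin{proof}
Fix $t_0\in(0,T)$, $\chi\in\CI^\infty(M)$, and $\theta\in\CI_c^\infty(-1,1)$ with $\int\theta=1$. Choose $\varrho\in\CI^2(M)$ with $0<\varrho<\frac12\min(t_0,T-t_0)$ in the interior of $M$, and with $\varrho=0$ and $|\nabla\varrho|=1$ on $\pd M$. For small $\delta>0$ put
\[
U_1=\chi\,\theta\Big(\frac{t-t_0-\varrho}{\delta}\Big),\qquad U_2=\theta\Big(\frac{t-t_0+\varrho}{\delta}\Big).
\]
Let $u_j=U_j-R_j$ be the corresponding forward solution for $L_1$ and backward solution for $L_2^t$. Then $U_1$ and $R_1$ vanish for $t\leq t_0-\delta$, while $U_2$ and $R_2$ vanish for $t\geq t_0+\delta$. So only the slab $S=\{|t-t_0|<\delta\}$ contributes in Lemma~\ref{identity}.

Within $S$, the $U_j$ are supported where $\varrho<2\delta$. This set has volume $O(\delta^2)$, and $1-|\nabla\varrho|^2=O(\delta)$ on it. Hence $\|U_j\|_{L^2(S)}=O(\delta)$. Moreover, $L_1U_1$ and $L_2^tU_2$ are pointwise $O(\delta^{-1})$ on $S$, and therefore bounded in $L^2(S)$. By \eqref{energy}, $\|\pd_tR_j(t)\|_{L^2(M)}\leq C$ for $|t-t_0|<\delta$, so $\|R_j\|_{L^2(S)}=O(\delta^{3/2})$. With $q=q_1-q_2$, Lemma~\ref{identity} gives
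\[
0=\delta^{-2}\int_Sq\,U_1U_2+O(\delta^{1/2})\longrightarrow\frac14\int_{\pd M}q(t_0,\cdot)\,\chi ,
\]
since $\int_0^\infty\int_\R\theta(t-s)\theta(t+s)\,dt\,ds=\frac14$. As $t_0$ and $\chi$ are arbitrary, $q=0$ on $\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bel} M. I. Belishev, \emph{An approach to multidimensional inverse problems for the wave equation}, Dokl. Akad. Nauk SSSR 297 (1987), 524--527.

\bibitem{Br} Y. Brenier, \emph{Convergence of the Vlasov--Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000), 737--754.

\bibitem{BDL} N. Burq, B. Dehman, J. Le Rousseau, \emph{Measure propagation along a $\CI^0$-vector field and wave controllability on a rough compact manifold}, Anal. PDE 17 (2024), 2683--2717.

\bibitem{BMO} L. Busch, S. Mu\~noz-Thon, L. Oksanen, \emph{(In)stability results for the light ray transform}, arXiv:2609.14387.

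\bibitem{FIKO} A. Feizmohammadi, J. Ilmavirta, Y. Kian, L. Oksanen, \emph{Recovery of time dependent coefficients from boundary data for hyperbolic equations}, J. Spectr. Theory 11 (2021), 1107--1143; arXiv:1901.04211, whose numbering we follow.

\bibitem{FIO} A. Feizmohammadi, J. Ilmavirta, L. Oksanen, \emph{The light ray transform in stationary and static Lorentzian geometries}, J. Geom. Anal. 31 (2021), 3656--3682.

\bibitem{FK} A. Feizmohammadi, Y. Kian, \emph{Recovery of nonsmooth coefficients appearing in anisotropic wave equations}, SIAM J. Math. Anal. 51 (2019), 4953--4976.

\bibitem{GJ} R. Geroch, P. S. Jang, \emph{Motion of a body in general relativity}, J. Math. Phys. 16 (1975), 65--67.

\bibitem{GW} R. Geroch, J. O. Weatherall, \emph{The motion of small bodies in space-time}, Comm. Math. Phys. 364 (2018), 607--634.

\bibitem{Je} R. L. Jerrard, \emph{Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space}, Anal. PDE 4 (2011), 285--340.

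\bibitem{KKL} A. Katchalov, Y. Kurylev, M. Lassas, \emph{Inverse Boundary Spectral Problems}, Chapman \& Hall/CRC, 2001.

\bibitem{KiOk} Y. Kian, L. Oksanen, \emph{Recovery of time-dependent coefficient on Riemannian manifold for hyperbolic equations}, Int. Math. Res. Not. (2019), 5087--5126.

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{OSSU} L. Oksanen, M. Salo, P. Stefanov, G. Uhlmann, \emph{Inverse problems for real principal type operators}, Amer. J. Math. 146 (2024), 161--240.

\bibitem{Ra} J. Ralston, \emph{Gaussian beams and the propagation of singularities}, in Studies in Partial Differential Equations, MAA Stud. Math. 23 (1982), 206--248.

\bibitem{Sm} H. F. Smith, \emph{Propagation of singularities for rough metrics}, Anal. PDE 7 (2014), 1137--1178.

\bibitem{St} P. Stefanov, \emph{Uniqueness of the multi-dimensional inverse scattering problem for time dependent potentials}, Math. Z. 201 (1989), 541--559.

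\bibitem{SY} P. Stefanov, Y. Yang, \emph{The inverse problem for the Dirichlet-to-Neumann map on Lorentzian manifolds}, Anal. PDE 11 (2018), 1381--1414.

\end{thebibliography}

\end{document}
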